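# A short proof of the uniqueness theorems for Leavitt path algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one short argument for both the Graded Uniqueness Theorem and the Cuntz–Krieger Uniqueness Theorem for the Leavitt path algebra of an arbitrary graph over a commutative ring. One explicit right multiplication removes all ghost edges from an element. Further right multiplications make the remaining paths incomparable, and one left multiplication extracts a coefficient. The argument uses only the defining relations. It also gives the Reduction Theorem.

## 1. The theorem and its known proofs

The main results of Tomforde [T, Theorems 5.3 and 6.5] are the two parts of the following theorem. Definitions are recalled in Section 2.

**Theorem 1.** *Let $E$ be a directed graph and $R$ a commutative unital ring. Let $\phi:L_R(E)\to S$ be a ring homomorphism with $\phi(kv)\ne0$ for every vertex $v$ and every $k\in R\setminus\{0\}$. Then $\phi$ is injective in each of the following cases.*

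1. (Graded uniqueness.) *$S$ is $\mathbb Z$-graded and $\phi$ is graded.*
2. (Cuntz–Krieger uniqueness.) *$E$ satisfies Condition (L).*

We allow sinks, infinite emitters and uncountable graphs.

### Previous proofs

Tomforde's proof uses six lemmas [T, 5.1, 5.2, 6.1–6.4]. Three are inductions with case distinctions, and another constructs a non-returning path. Rigby's survey [Ri] follows this proof for graded uniqueness and notes that countability is unnecessary.

The simplest earlier route I know for arbitrary graphs is the Reduction Theorem of Aranda Pino, Martín Barquero, Martín González and Siles Molina. See [AMMS1, Proposition 3.1], [AMMS2] and the textbook account [AAS, Theorem 2.2.11]. Its version over commutative rings is in [GN, §5]. The proof in [AMMS1] first lowers the degree in ghost edges, one edge at a time. It then inducts on the number of remaining paths, through a succession of cases that ends with an analysis of nested closed paths. At every stage the new element must be shown to be nonzero.

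For row-finite graphs without sinks, Aranda Pino, Clark, an Huef and Raeburn [ACHR, §4] bypass Tomforde's inductions by giving all ghost paths the same length. Their argument also covers the corresponding higher-rank graphs. That normal form is unavailable when there are sinks or infinite emitters.

There are also approaches through Steinberg algebras [CE] and partial skew group rings [GR], which first require identifying $L_R(E)$ with such a model. Recent work extends the theorems to labelled graphs [GNN] and twisted Steinberg algebras [BCC].

### What is new

The contribution is the proof in Section 3. It makes two simplifications.

* **There is no descent on ghost degree, for any graph.** We expand only at regular vertices and then select a *shortest* ghost path. That path, followed by at most one edge, removes all ghost edges at once.
* **There is no case analysis of the remaining paths, and no nonvanishing to check.** Until the last step we multiply only on the right. This preserves the list of coefficients and keeps the paths distinct as words. One move, taking an exit, is repeated until the paths are incomparable.

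Consequently we need neither the linear independence of paths nor any representation of $L_R(E)$.

The individual devices have precedents. Expansion to a common length is used in [ACHR, Lemmas 4.2 and 4.3]. Choosing an unused edge, and following a closed path to an exit, both occur in [AMMS1] and [T]. Separating two paths by a common extension is Lewin and Sims's formulation of aperiodicity [LS]. No result from these papers is assumed.

## 2. Definitions

Let $E=(E^0,E^1,r,s)$ be a directed graph. A vertex $v$ is a *sink*, a *regular vertex* or an *infinite emitter* according as $s^{-1}(v)$ is empty, finite and nonempty, or infinite.

A *path* is a vertex (of length $0$) or a word $\mu=e_1\cdots e_n$ of edges with $r(e_i)=s(e_{i+1})$ (of length $|\mu|=n$). Equality of paths always means equality in the graph. A path $c$ is *closed* if $|c|>0$ and $s(c)=r(c)$. An *exit* for $c$ is an edge $f$ such that $f\ne e$ and $s(f)=s(e)$ for some edge $e$ of $c$. *Condition (L)* says that every closed path has an exit.

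Two paths are *incomparable*, written $\mu\perp\nu$, if neither is an initial segment of the other. Distinct paths of equal length are incomparable. Incomparable paths stay incomparable when either is extended.

The algebra $L_R(E)$ is the universal $R$-algebra generated by pairwise orthogonal idempotents $v\in E^0$ and elements $e,e^*$ for $e\in E^1$, subject to
$$s(e)e=e=er(e),\qquad r(e)e^*=e^*=e^*s(e),\qquad e^*f=\delta_{e,f}\,r(e),$$
and
$$v=\sum_{s(e)=v}ee^*\qquad\text{for every regular vertex }v.\tag{CK}$$

Put $v^*=v$ and $(e_1\cdots e_n)^*=e_n^*\cdots e_1^*$. Cancelling edges gives
$$\mu^*(\mu\lambda)=\lambda,\qquad(\mu\lambda)^*\mu=\lambda^*,\qquad \mu^*\nu=0\ \text{ if }\mu\perp\nu,\tag{1}$$
for paths with $r(\mu)=s(\lambda)$. Hence $L_R(E)$ is spanned by the *monomials* $\mu\nu^*$ with $r(\mu)=r(\nu)$. The relations are homogeneous for $\deg v=0$, $\deg e=1$ and $\deg e^*=-1$. So $L_R(E)$ is $\mathbb Z$-graded, and its component of degree $d$ is spanned by the monomials with $|\mu|-|\nu|=d$.

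## 3. The proof

**Proposition 2.** *Let $0\ne x\in L_R(E)$. If $x$ is homogeneous, or if $E$ satisfies Condition (L), then $\alpha^*x\beta=kv$ for some paths $\alpha,\beta$, some vertex $v$ and some $k\in R\setminus\{0\}$.*

*Proof.* **Step 1: remove the ghost edges.** Write $x$ as a linear combination of monomials $\mu\nu^*$, all of one degree if $x$ is homogeneous. Let $N$ be the largest $|\nu|$. By (CK), we may replace each monomial having $|\nu|<N$ and $r(\nu)$ regular by $\sum_{s(e)=r(\nu)}(\mu e)(\nu e)^*$. Doing this $N$ times and collecting terms gives
$$x=\sum_{i=1}^n k_i\,\mu_i\nu_i^*,\qquad n\ge1,\quad k_i\ne0.$$
Here the pairs $(\mu_i,\nu_i)$ are distinct, and $|\nu_i|\le N$ with equality whenever $r(\nu_i)$ is regular.

Let $\nu$ be a shortest $\nu_i$, and number the terms so that $\nu_i=\nu$ exactly when $i\le m$. If $r(\nu)$ is an infinite emitter, let $\gamma$ be an edge leaving it that occurs in no $\nu_i$. Otherwise let $\gamma=r(\nu)$.

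Then $\nu_i\perp\nu\gamma$ for all $i>m$. This is clear if $\nu_i\perp\nu$. If not, $\nu_i$ properly extends $\nu$, so $r(\nu)$ is not a sink, and it is not regular because $|\nu|<N$. Thus $\gamma$ is an edge, and it differs from the edge that follows $\nu$ in $\nu_i$.

Put $\beta=\nu\gamma$ and $\alpha_i=\mu_i\gamma$ for $i\le m$. By (1),
$$x\beta=\sum_{i=1}^m k_i\alpha_i,\qquad\text{where the }\alpha_i\text{ are distinct paths ending at }r(\beta).\tag{2}$$

**Step 2: make the $\alpha_i$ pairwise incomparable.** If $x$ is homogeneous, the $\alpha_i$ have equal length and there is nothing to do.

Otherwise Condition (L) holds. Suppose that $\alpha_j=\alpha_ic$ with $i\ne j$. Then $c$ is a closed path at $r(\beta)$, so it has an exit. Let $\tau$ be the path that follows $c$ as far as this exit and then takes it. Since $\tau\perp c$, we have
$$\alpha_i\tau\ \perp\ \alpha_ic\tau=\alpha_j\tau .$$
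Multiply (2) on the right by $\tau$. The result again has the form (2), with the same coefficients. It has fewer comparable pairs, because incomparable pairs stay incomparable. Repeat until no comparable pair remains.

Now (1) and (2) give $\alpha_1^*x\beta=k_1r(\beta)$. ∎

*Proof of Theorem 1.* Suppose that $0\ne x\in\ker\phi$. In case 1 the homogeneous components of $x$ also lie in $\ker\phi$, so we may take $x$ homogeneous. In both cases Proposition 2 gives $kv=\alpha^*x\beta\in\ker\phi$ with $k\neq0$, contrary to hypothesis. ∎

**Example.** Let $E$ have one vertex $v$ and infinitely many loops $e,f,\dots$, and let $x=v+f-ee^*$. In Step 1 we have $\nu=v$, and we may take $\gamma=f$. This gives $xf=f+ff$. The two paths differ by the closed path $f$, which has the exit $e$. Step 2 gives $xfe=fe+ffe$, and so $(fe)^*x\,fe=v$.

**Remark.** The proof never multiplies two coefficients. It therefore applies unchanged to any unital coefficient ring $R$, where the elements of $R$ are required to commute with the generators.

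## 4. The Reduction Theorem

This section is not needed for Theorem 1. It shows that the same argument recovers the stronger statement on which the standard proof rests.

**Corollary 3** (Reduction Theorem). *Let $E$ be any graph and let $0\ne x\in L_R(E)$. There are paths $\alpha,\beta$ such that $\alpha^*x\beta$ is nonzero and is either a scalar multiple of a vertex or a polynomial in a closed path that has no exit and no repeated vertex.*

*Proof.* Step 1 uses no hypothesis on $E$ or on the degree of $x$, so (2) holds. Apply the move of Step 2 as long as there is a pair $\alpha_j=\alpha_ic$ in which $c$ has an exit. This stops, since each move lowers the number of comparable pairs. Renumber so that $\alpha_1$ is shortest, and put $v=r(\beta)$. By (1),
$$\alpha_1^*x\beta=k_1v+\sum_{j\in J}k_jc_j,\tag{3}$$
where the $c_j$ are closed paths at $v$ without exits.

If $J\neq\emptyset$, follow one $c_j$ until it first returns to $v$, and call this closed path $c$. Each vertex on $c$ emits exactly one edge, so every closed path at $v$ is a power of $c$. Thus (3) is a polynomial in $c$, with $c^0=v$. Also $c$ has no repeated vertex, since a repetition would yield a shorter closed path at $v$.

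The component of (3) in degree zero is $k_1v$, so it remains to show that $k_1v\ne0$. We use the standard path representation (compare [ACHR, §3] and [GN, §3]). Let $X$ consist of the infinite paths and the finite paths ending at sinks. Let the generators act on the free $R$-module with basis $X$ as follows:

* a vertex $w$ fixes the paths starting at $w$;
* $e$ sends $\xi$ to $e\xi$ when $\xi$ starts at $r(e)$;
* $e^*$ sends $e\xi$ to $\xi$.

Each generator sends all other basis elements to zero. The defining relations hold. In particular, (CK) holds because a member of $X$ starting at a regular vertex has exactly one first edge. Some $\xi\in X$ starts at $v$, as we see by following edges forever or until reaching a sink. Then $(k_1v)\xi=k_1\xi\ne0$. ∎
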